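\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Gap}{\mathtt{GapWidth}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Var}{Var}
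\DeclareMathOperator{\Cov}{Cov}

\title{A Quasi-polynomial Threshold for Approximate\\ Order-Finding for ROABPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an $n$-variate polynomial of individual degree $d$ has a read-once oblivious algebraic branching program (ROABP) of width $w$ in an unknown variable order. Bhargava, Dutta, Ghosh and Tengse proved that finding the best order is $\NP$-hard, and asked whether a $\poly(n,d,w)$ approximation can be found efficiently. We give a negative answer, and determine how far $\NP$-hardness extends.

For every constant $C$, it is $\NP$-hard to distinguish width at most $w$ from width more than $2^{(\log w)^C}$. This holds over every field, with $w$ in unary, for multilinear formulas of size at most $w$. The previous $\NP$-hardness results gave constant factors, or required exponentially large $w$.

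On the algorithmic side, for every $\delta>0$ we give a randomized black-box algorithm that finds an order of width $2^{\polylog(ndw)}$ in time $2^{n^\delta\polylog(ndw)}$, in the worst case. Thus every quasi-polynomial gap is $\NP$-hard, and no larger gap is, unless $\NP$ has randomized subexponential-time algorithms.
\end{abstract}

\section{Introduction}

An ROABP in the order $\sigma$ writes a polynomial $f(x_1,\dots,x_n)$ as a product $A_1(x_{\sigma(1)})\cdots A_n(x_{\sigma(n)})$ of matrices of univariate polynomials, where $A_1$ is a row and $A_n$ is a column. Its \emph{width} is the largest dimension of these matrices. The \emph{ROABP-width} of $f$ is the least possible width over all orders. Once the order is known, the model is very well behaved: the optimal width is the largest of $n$ matrix ranks~\cite{N91}, and an optimal program can be learned from evaluations of $f$ in time polynomial in its size~\cite{BBBKV00,KS06}.

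A bad order can increase the width exponentially, so a learner that is not told the order has to find a good one. Bhargava, Dutta, Ghosh and Tengse~\cite{BDGT24} proved that finding the best one is $\NP$-hard, and Ramya and Shastri~\cite{RS25} extended this to every constant approximation factor. A learner could tolerate a much larger loss. This leads to the following question, left open in~\cite{BDGT24}.

\begin{question}\label{q:main}
Let $f$ have $n$ variables, individual degree $d$ and ROABP-width at most $w$. Can one efficiently find an order in which $f$ has width $\poly(n,d,w)$?
\end{question}

A learner has to write down a program of width $w$, so it is natural to allow time polynomial in $w$. We therefore measure everything against $w$. For a function $g$, let $\Gap(g)$ be the following promise problem. The input is a number $w$ in unary and an algebraic formula of size at most $w$. The task is to distinguish ROABP-width at most $w$ from ROABP-width more than $g(w)$.

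\subsection{Our Results}

Question~\ref{q:main} has a negative answer, even with ``quasi-polynomial'' in place of ``polynomial''.

\begin{theorem}\label{thm:np}
Over any field and for every constant $C$, the problem $\Gap(2^{(\log w)^C})$ is $\NP$-hard under polynomial-time Karp reductions, even for multilinear formulas of constant depth.
\end{theorem}

Slower reductions make the gap almost exponential.

\begin{theorem}\label{thm:large}
The following hold over any field.
\begin{enumerate}[(a),nosep]
\item For every $\epsilon>0$, the problem $\Gap\bigl(2^{2^{(\log w)^{1-\epsilon}}}\bigr)$ has no quasi-polynomial time algorithm, unless every problem in $\NP$ has one.
\item Under the Exponential Time Hypothesis (ETH), $\Gap\bigl(2^{w^{1/\log\log w}}\bigr)$ has no polynomial time algorithm.
\end{enumerate}
\end{theorem}

The width in a given order can be tested against a bound in randomized time polynomial in that bound. So these theorems also apply to finding an order, and to learning an ROABP, under the randomized forms of the assumptions.

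One would now expect an exponential gap to be $\NP$-hard. The following algorithm shows that it is not, under a standard assumption.

\begin{theorem}\label{thm:alg}
For every $\delta>0$ there are a constant $C$ and a randomized algorithm with the following guarantee. It is given $n,d,w\ge1$ and a black box for an $n$-variate polynomial $f$ of individual degree at most $d$ and ROABP-width at most $w$. With $N=2ndw$, it runs in time $2^{O(n^\delta(\log N)^C)}$, and with probability at least $2/3$ it outputs an order in which $f$ has width $2^{O((\log N)^C)}$.
\end{theorem}

The field is arbitrary, and field operations have unit cost. If the field has fewer than $4N$ elements, we query the black box over an extension. Given the order, the known-order algorithms output an ROABP of quasi-polynomial size. Together, the theorems identify the gaps that are $\NP$-hard.

\begin{corollary}\label{cor:threshold}
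Work over $\mathbb Q$ or a finite field. If $g$ is at most quasi-polynomial, then $\Gap(g)$ is $\NP$-hard. If $\log g(w)$ grows faster than every power of $\log w$, then $\Gap(g)$ is not $\NP$-hard, unless $\NP\subseteq\bigcap_{\delta>0}\mathsf{BPTIME}(2^{n^\delta})$.
\end{corollary}

The running time in Theorem~\ref{thm:alg} is also of the right form. By Theorem~\ref{thm:np} and randomized ETH, no fixed $C$ can be achieved in time $2^{N^{o(1)}}$. We do not determine the optimal dependence of $C$ on $\delta$.

\subsection{Ideas behind our proofs}

By Nisan's theorem, a good order is one in which every prefix is a cut of low rank. We call the logarithm of the rank the \emph{cost} of the cut.

\subsubsection*{Hardness of approximation}
We first make a single $s$--$t$ cut hard to find. There is a list of tests, each consisting of $K$ edges. Either some cut contains at most one edge of each test, or every cut contains a whole test. Substituting the instance into its own edges $r$ times raises the gap to $K^r$. The resulting tests are too many to list, but they are generated by a small read-once formula. In the first case this formula has a cut whose rank is at most its size. In the second case every $s$--$t$ cut has rank at least $2^{K^r}$.

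To pass from cuts to orders, we take many copies of the formula and chain them together. Any order of small width must then have a prefix that induces an $s$--$t$ cut in some copy. Conversely, one good cut gives a good order.

\subsubsection*{Two structural theorems}
Cost is subadditive but not submodular, so the usual uncrossing arguments fail. We prove two substitutes. The first says that \emph{every} Boolean combination of $L$ cuts of cost $k$ has cost $\poly(L,k)$, although its formula size may be exponential in $L$. The second concerns variables that are grouped into blocks, with all unions of blocks cheap. It gives quasi-polynomially many graphs that control the cost of cutting through the blocks, up to a polynomial. Their number is small enough for a union bound.

\subsubsection*{Order-finding in subexponential time}
It suffices to find a cheap balanced cut. An expensive cut has a witness on polylogarithmically many variables, so we can forbid all witnesses in a sum-of-squares relaxation. After conditioning on about $n^{\delta/4}$ variables, the undecided variables fall into clusters that are smaller by a factor of $n^{\delta/4}$. We recurse in the clusters independently. The two structural theorems show that the independent choices fit together, and the recursion has constant depth.

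\section{Related works}

\paragraph{Order-finding for ROABPs}
The reduction in~\cite{BDGT24} starts from cutwidth. That paper also gives an exact $2^{O(n)}\poly(d,w)$-time algorithm and a faster algorithm for generic inputs. Ramya and Shastri~\cite{RS25} use a product of edge gadgets, whose rank is exponential in the size of a cut, to rule out constant factors. Bonnet~\cite{B26} recently proved that cutwidth is $\NP$-hard to approximate within any constant factor. With a product gadget, this gives a gap of $w$ versus $w^C$. In both cases $w$ is exponentially large, so algorithms running in time $\poly(n,d,w)$ are not affected. The exact reduction of~\cite{BDGT24} also applies to dense and sparse inputs. Ours cannot, since the width is at most the number of monomials in every order.

\paragraph{OBDDs and tensor networks}
For ordered binary decision diagrams, optimizing the order is $\NP$-hard~\cite{BW96}, even within constant factors~\cite{S02}. Cohen~\cite{C26} learns the shape of a tree tensor network under an assumption that makes the shape unique. Theorem~\ref{thm:alg} needs no such assumption.

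\paragraph{Min-max optimization}
The edge substitution in Section~\ref{sec:hard} follows Kasperski and Zieli\'nski~\cite{KZ08}, who used it for min-max path and cut problems with explicitly listed scenarios. Our additions are the succinct encoding of the scenarios as a polynomial and the passage from cuts to orders. Li, Xu and Zhang~\cite{LXZ24} round sum-of-squares relaxations recursively for min-max paths. Our conditioning step is global correlation rounding~\cite{BRS11}.

\paragraph{Ranks of tensors}
Cadney, Huber, Linden and Winter~\cite{CHLW13} proved, over $\mathbb C$, that cost is subadditive under intersections, and noted that it is not submodular. Lemma~\ref{lem:free} is a form of algebraic shifting~\cite{K02}, and is close to rank concentration and cone-closed bases~\cite{ASS13,FGS18}. Karam~\cite{K22} studies small witnesses for other notions of rank. Lemma~\ref{lem:amitsur} is a variant of Amitsur's lemma on locally linearly dependent operators~\cite{A65,BS99}. Theorem~\ref{thm:containers} is modelled on the method of hypergraph containers~\cite{BMS15,ST15}.

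\section{Preliminaries}

\subsubsection*{Notation}
Logarithms are to base $2$. We identify variables with their indices, and write $\lambda=\log(nd+1)$. Let $f\neq0$, and let $X,Y\subseteq[n]$ be disjoint. Regard $f$ as a polynomial in $x_X,x_Y$ over the field of rational functions in the other variables. Arrange its coefficients in a matrix, with rows indexed by monomials in $x_X$ and columns by monomials in $x_Y$. Let $\rk_f(X,Y)$ be the rank of this matrix, and put
\[
\kappa_f(X,Y)=\log\rk_f(X,Y).
\]
We drop $f$ when it is clear. For $S\subseteq U\subseteq[n]$, the \emph{cost of $S$ in $U$} is $\kappa_U(S)=\kappa(S,U\setminus S)$.

\subsection{Basics about ranks}

\begin{theorem}[Nisan~\cite{N91}]
The least width of an ROABP for $f$ in the order $\sigma$ is the maximum of $\rk(S,[n]\setminus S)$ over the prefixes $S$ of $\sigma$.
\end{theorem}

Ranks do not change under field extensions, so in proofs we assume that the field is infinite. By interpolation, rows and columns may then be indexed by assignments in place of monomials. Substituting values for the other variables cannot increase the rank. Hence $\kappa$ is monotone in both arguments. It is also symmetric, and $\kappa(\{v\},Y)\le\log(d+1)\le\lambda$. Rank is subadditive on sums of polynomials, and multiplicative on variable-disjoint products.

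\begin{lemma}[Subadditivity]\label{lem:subadd}
For pairwise disjoint $X,X',Y$ we have $\kappa(X\cup X',Y)\le\kappa(X,Y)+\kappa(X',Y)$. Consequently, $S\cap S'$ and $S\cup S'$ have cost at most $\kappa_U(S)+\kappa_U(S')$ in $U$.
\end{lemma}
\begin{proof}
Let $G(x,y)$ be the coefficient vector of $f$ as a polynomial in $x_Y$, where $x=x_X$ and $y=x_{X'}$. Put $\alpha=\rk(X,Y)$ and $\beta=\rk(X',Y)$, and take fresh copies $x^1,\dots,x^\alpha$ of $x$ and $y^1,\dots,y^\beta$ of $y$. The vectors $G(x^i,y)$ are linearly independent, because they are so for some values of the $x^i$. Hence $G(x,y)$ lies in their span. In the same way, each $G(x^i,y)$ lies in the span of the vectors $G(x^i,y^j)$, $j\le\beta$. So $G(x,y)$ lies in the span of $\alpha\beta$ vectors that do not involve $x$ or $y$, and therefore so do all its coefficients.

For the consequence, split the complement of $S\cap S'$ into $U\setminus S$ and $S\setminus S'$, and use monotonicity. Unions follow by taking complements.
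\end{proof}

\subsection{Useful facts}

\begin{lemma}[Free sets]\label{lem:free}
Let $G(x_X)$ be a vector of polynomials of individual degree at most $d$ over a field $\K$, whose values span a space of dimension $\rho\ge1$. Let $a_v,b_v$ $(v\in X)$ be independent indeterminates over $\K$. There is $Z\subseteq X$ with $|Z|\ge(\log\rho)/\lambda$ such that the $2^{|Z|}$ vectors obtained by setting $x_v\in\{a_v,b_v\}$ for $v\in Z$, and $x_v=a_v$ otherwise, are linearly independent.
\end{lemma}
\begin{proof}
Take indeterminates $a_{v,0}=a_v,\ a_{v,1}=b_v,\ a_{v,2},\dots$. For $e\in\mathbb N^X$, let $G_e$ be the value of $G$ at $(a_{v,e_v})_v$. Order $\mathbb N^X$ by degree and then lexicographically. Let $\mathcal M$ be the set of $e$ for which $G_e$ is not spanned by earlier vectors, so that $|\mathcal M|=\rho$.

For $c\in\mathbb N^X$, the field embedding $a_{v,j}\mapsto a_{v,j+c_v}$ sends every $G_e$ to $G_{e+c}$, and adding $c$ preserves the order. So $e\notin\mathcal M$ implies $e+c\notin\mathcal M$; that is, $\mathcal M$ is closed downwards. By interpolation, its members then have entries at most $d$. If $Z$ is a largest support of a member of $\mathcal M$, then $\rho\le(nd+1)^{|Z|}$ and $\{0,1\}^Z\subseteq\mathcal M$.
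\end{proof}

Suppose that $G$ is the coefficient vector of $f$ in $x_Y$, with each variable $v\notin X\cup Y$ set to $a_v$. We then call a set $Z$ with the above independence property \emph{free against $Y$}. Subsets of free sets are free, and a free set satisfies $\kappa(Z,Y)\ge|Z|$. Applying the lemma on one side and then on the other gives the following.

\begin{corollary}[Small witnesses]\label{cor:witness}
If $\kappa(X,Y)\ge\lambda t$ for an integer $t$, then there are $X'\subseteq X$ and $Y'\subseteq Y$, each of size at most $t$, with $\kappa(X',Y')\ge t/\lambda$.
\end{corollary}

\begin{lemma}\label{lem:amitsur}
Let $\mathcal L$ be a space of matrices of dimension at most $W$ over an infinite field, and let $\alpha$ be a linear functional on $\mathcal L$. Suppose that every $g\in\mathcal L$ with $\alpha(g)\ne0$ has rank more than $\rho W$, where $\rho\ge1$ is an integer. Then there are matrices $P,Q$ with $PgQ=\alpha(g)\,\mathrm{Id}_\rho$ for all $g\in\mathcal L$.
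\end{lemma}
\begin{proof}
For a matrix $Q$ with columns $q_1,\dots,q_\rho$, define $\Phi_Q(g_1,\dots,g_\rho)=\sum_lg_lq_l$ on $\mathcal L^\rho$. Choose $Q$ so that $\Phi_Q$ has the largest possible rank. Every $\Phi_{Q'}$ maps $\ker\Phi_Q$ into the image of $\Phi_Q$, since otherwise $\Phi_{Q+cQ'}$ would have larger rank for some scalar $c$. Let $(g_l)_l\in\ker\Phi_Q$. Taking $Q'$ with one nonzero column shows that the column space of each $g_l$ lies in the image of $\Phi_Q$. This image has dimension at most $\rho W$, so $\alpha(g_l)=0$. Thus the map $(g_l)_l\mapsto(\alpha(g_l))_l$ factors as $P\circ\Phi_Q$, which is the claim.
\end{proof}

We use the Chernoff bound in the following form: a sum $Z$ of independent $[0,1]$-valued variables satisfies $\Pr[Z\ge R]\le2^{-R}$ for all $R\ge6\,\E Z$.

\begin{fact}[Padded decompositions~\cite{B96,CKR04}]\label{fact:padded}
Given a pseudometric on at most $n$ points and $\Delta>0$, one can efficiently sample a partition into clusters of diameter at most $\Delta$, such that each ball of radius $\Delta/O(\log 2n)$ lies in a single cluster with probability at least $1/2$.
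\end{fact}

\section{Worst case hardness of approximation}\label{sec:hard}

Theorems~\ref{thm:np} and~\ref{thm:large} come from one reduction.

\begin{theorem}\label{thm:reduction}
There are constants $c,c'>0$ with the following property. Given a 3-CNF $\varphi$ of large enough size $\nu$ and an integer $r\ge1$, one can compute in time $\nu^{O(r)}$ a multilinear formula $f$ of depth $O(r)$ and size at most $w=\nu^{c'r}$. If $\varphi$ is satisfiable, then $f$ has ROABP-width at most $w$. Otherwise it has ROABP-width at least $2^{K^r}$, where $K=\lfloor(\log\nu)^c\rfloor$.
\end{theorem}

\subsection{A hard cut problem}

A \emph{projection game} is a bipartite multigraph with an alphabet $\Sigma$ and a map $\pi_e:\Sigma\to\Sigma$ for each edge. A labelling of the vertices satisfies $e$ if $\pi_e$ sends the label of its left end to the label of its right end. We use the following case of the theorem of Moshkovitz and Raz.

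\begin{theorem}[\cite{MR10}; see also~\cite{DH13}]
There is a constant $\beta\ge1$ such that, for $2\le K\le\sqrt{\log\nu}$, a 3-CNF $\varphi$ of size $\nu$ can be mapped in time $\poly(\nu,|\Sigma|)$ to a projection game with $|\Sigma|\le2^{K^\beta}$. If $\varphi$ is satisfiable, then some labelling satisfies all edges. Otherwise no labelling satisfies more than a $1/K^2$ fraction of them.
\end{theorem}

We take $c=1/(\beta+1)$, so that $|\Sigma|^K\le\nu$.

\begin{lemma}\label{lem:base}
In time $\poly(\nu)$ one can compute a graph $G$ with terminals $s,t$ and a list of \emph{tests}. Each test is a nonempty sequence of at most $K$ edges, and every edge occurs in a test. If $\varphi$ is satisfiable, then some set separating $s$ from $t$ cuts at most one entry of each test. Otherwise every such set cuts all entries of some test of length $K$.
\end{lemma}
\begin{proof}
For each left vertex $u$ of the game, $G$ has a separate path from $s$ to $t$, with one edge $(u,a)$ for each label $a$. Every single edge is a test.

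Consider a right vertex with $D$ game edges, numbered from $0$ to $D-1$. Take a prime $p$ with $\max(D,K)\le p\le2\max(D,K)$. Each pair $(y,z)\in\mathbb Z_p^2$ gives a tuple $(e_1,\dots,e_K)$, where $e_i$ is the game edge numbered $((y+iz)\bmod p)\bmod D$. Let $u_i$ be the left end of $e_i$. For each such tuple, and all labels $a_1,\dots,a_K$ for which the $\pi_{e_i}(a_i)$ are distinct, add the test $((u_1,a_1),\dots,(u_K,a_K))$.

Given a labelling that satisfies all edges, cut each path exactly at the edge of its label. Two cut entries of a test would both project to the label of the right vertex, which is impossible.

Now let $\varphi$ be unsatisfiable. A set separating $s$ from $t$ cuts some edge of each path, and these edges label the left vertices. At some right vertex, no projected label occurs on more than a $1/K^2$ fraction of the edges. In a random tuple at this vertex, the $e_i$ are pairwise independent, and each takes any given value with probability at most $2/D$. So some two projected labels coincide with probability at most $\binom K2\cdot2/K^2<1$. A tuple without a coincidence gives the required test.
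\end{proof}

We define graphs $G_j$ and read-once formulas $\Phi_j$, in which each variable is \emph{owned} by a vertex of $G_j$. The graph $G_0$ is the edge $st$, and $\Phi_0=x+x'$, where $s$ owns $x$ and $t$ owns $x'$. To get $G_j$, replace every edge $e$ of $G$ by a copy of $G_{j-1}$, identifying its terminals with the ends of $e$. Put
\[
\Phi_j=\sum_{\text{tests }Q}\ \prod_{e\text{ an entry of }Q}\Phi_{j-1}^{(Q,e)}.
\]
Every factor is a copy of $\Phi_{j-1}$ on fresh variables, owned by the vertices of the graph that replaced $e$.

Let $\Phi=\Phi_r$ have $F$ variables, let $V$ be the vertex set of $G_r$, and put $T=K^r$. Then $F,|V|,T\le\nu^{O(r)}$, and every vertex owns a variable. We identify a set of vertices with the set of variables that it owns. The \emph{rank of a set} means the rank between it and its complement.

\begin{lemma}\label{lem:composed}
If $\varphi$ is satisfiable, there is $A\subseteq V$ with $s\in A$ and $t\notin A$ such that, for every initial segment $P$ of the left-to-right order of the variables of $\Phi$, both $A\cap P$ and $A\cup P$ have rank at most $F^2$ in $\Phi$. Otherwise, every subset of $V$ separating $s$ from $t$ has rank at least $2^T$ in $\Phi$.
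\end{lemma}
\begin{proof}
Suppose that a set splits the variables of at most one child of each product gate. By induction over the gates, its rank in any subformula is at most the number of variables of that subformula. Every initial segment $P$ has this property.

In the satisfiable case, start from the cut of Lemma~\ref{lem:base}. Extend it recursively inside the copies that replace cut edges, and keep each other copy entirely on the side of its terminals. The resulting set $A$ has the same property. So $A$ and $P$ have rank at most $F$, and Lemma~\ref{lem:subadd} applies.

In the unsatisfiable case, choose a test of length $K$ whose entries are all cut, and recurse in each entry. This selects $T$ copies of $\Phi_0$, all of them split. Setting all other variables to zero leaves the product of these $T$ copies, which has rank $2^T$.
\end{proof}

\subsection{From cuts to orders}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
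Put $\Delta=2T|V|$ and $M=(4T+2)\Delta$, and take $M$ variable-disjoint copies of $\Phi$. We arrange their variables in sequences called \emph{rows}.
\begin{itemize}
\item For $v\ne s,t$, the row of $v$ lists the variables owned by $v$, copy by copy.
\item The \emph{terminal row} consists of $M+\Delta$ \emph{slots}. Slot $j$ lists the variables owned by $s$ in copy $j$, and then those owned by $t$ in copy $j-\Delta$.
\end{itemize}
Within a copy we always list variables from left to right, and we ignore copies that do not exist. To a row $y_1,y_2,\dots$ we associate the two products $(y_1+y_2)(y_3+y_4)\cdots$ and $(y_2+y_3)(y_4+y_5)\cdots$. Let $g$ range over these products and the $M$ copies of $\Phi$. With fresh variables $z_g$, put
\[
f=\sum_gz_g\,g .
\]
This is a multilinear formula of size $\nu^{O(r)}$ and depth $O(r)$.

\emph{Completeness.} Take $A$ from Lemma~\ref{lem:composed}. For $j=1,\dots,M+\Delta$, list the variables of $A$ in copy $j$, followed by the variables outside $A$ in copy $j-\Delta$. List the $z_g$ last. Every row is increasing in this order, so a prefix has rank at most $2$ in each row product. A prefix meets each copy in a set of the form $A\cap P$ or $A\cup P$. So the width is at most $MF^2+4|V|\le\nu^{O(r)}$.

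\emph{Soundness.} Suppose that $\varphi$ is unsatisfiable and that some order has width less than $2^T$. Setting one $z_g$ to $1$ and the others to $0$ shows that every prefix has rank less than $2^T$ in every $g$. In particular, each row passes between the prefix and its complement fewer than $2T$ times.

Call a slot \emph{full}, \emph{empty} or \emph{mixed} according as the prefix contains all, none or some of it. Take the first prefix with $(2T+1)\Delta$ full slots. Fewer than $2T$ slots are mixed, so at least $(2T+1)\Delta$ are empty. The full slots form at most $2T+1$ runs, and so do the empty slots. Hence there are $\Delta$ consecutive full slots and $\Delta$ consecutive empty slots.

Each residue class modulo $\Delta$ that has no mixed slot therefore contains slots $j$ and $j+\Delta$ of which one is full and the other empty. In copy $j$, the prefix then separates all variables of $s$ from all variables of $t$. This gives more than $\Delta-2T=2T(|V|-1)$ copies. Each of the other $|V|-2$ rows is split inside fewer than $2T$ copies. So in some copy the prefix induces a subset of $V$ separating $s$ from $t$. By Lemma~\ref{lem:composed} it has rank at least $2^T$ there, a contradiction.
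\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:np} and~\ref{thm:large}]
We have $\log w=c'r\log\nu$. For Theorem~\ref{thm:np}, take a constant $r>C/c$, so that $K^r>(\log w)^C$ for large $\nu$. For Theorem~\ref{thm:large}(a), take $r=\lceil(\log\nu)^{1/\epsilon}\rceil$. Then $w$ is quasi-polynomial in $\nu$, and $(\log w)^{1-\epsilon}=o(r)$. For (b), take $r=\lceil\nu^{1/10}\rceil$. Then $w^{1/\log\log w}=2^{O(r)}<K^r$, and a polynomial time algorithm would decide $\varphi$ in time $2^{O(\nu^{1/10}\log\nu)}$, contradicting ETH.
\end{proof}

\section{The structure of low-rank cuts}

\subsection{Boolean combinations}

The \emph{atoms} of sets $S_1,\dots,S_L\subseteq U$ are the classes of elements of $U$ that belong to exactly the same $S_i$.

\begin{theorem}\label{thm:boolean}
There is an absolute constant $c_0$ such that the following holds for all integers $L,k\ge1$. If $S_1,\dots,S_L$ have cost at most $k$ in $U$, then every union of their atoms has cost at most $(2Lk)^{c_0}$ in $U$.
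\end{theorem}

We first show that high rank survives a random restriction, simultaneously for all polynomials in a space of small dimension.

\begin{lemma}\label{lem:half}
Let $\mathcal A$ be a set of nonzero polynomials spanning a space of dimension at most $W$, where $W\ge2$ is an integer. Suppose that $\kappa_g(X,Y)\ge T$ for all $g\in\mathcal A$, and let $X'$ be a uniformly random subset of $X$. With probability at least $1/2$, all $g\in\mathcal A$ satisfy $\kappa_g(X',Y)\ge T/(4\lambda)-8\log W$.
\end{lemma}
\begin{proof}
Put $z=\lceil T/\lambda\rceil$. We may assume $z>32\log W$, as otherwise the bound is not positive. Call $X'$ \emph{bad} if some $g\in\mathcal A$ has $\kappa_g(X',Y)<z/4-\log W$. Suppose that more than half of the subsets are bad.

Sample bad sets $X_0,\dots,X_W$ independently and uniformly. As a function of $X_j$ alone, choose a polynomial $g_j$ that witnesses its badness, and a set $Z_j\subseteq X$ of size $z$ that is free against $Y$ for $g_j$. For $i\ne j$, Hoeffding's inequality gives $\Pr[|Z_j\cap X_i|<z/4]\le2e^{-z/8}$. Since $2W(W+1)e^{-z/8}<1$, we can fix the sets so that all these intersections have size at least $z/4$.

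Let $M_j(g)$ be the matrix with $2^z$ rows that defines the freeness of $Z_j$ for $g$. It is linear in $g$, and $M_j(g_j)$ has rank $2^z$. For $i\ne j$, group the rows of $M_j(g_i)$ by the assignment to $Z_j\setminus X_i$. There are at most $2^{3z/4}$ groups, each of rank less than $2^{z/4}/W$. So $M_j(g_i)$ has rank less than $2^z/W$. Thus no $g_j$ is spanned by the other $W$ polynomials, which contradicts the bound on the dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
Absorb the variables outside $U$ into the field. By Lemma~\ref{lem:subadd}, each atom has cost at most $Lk$. So $f$ lies in a tensor product of spaces of dimension at most $2^{Lk}$, one for each atom. Identify each space with a space of univariate polynomials of degree less than $2^{Lk}$. This preserves the cost of every union of atoms. We may therefore assume that the variables are indexed by distinct points of $\F_2^L$, that the $S_i$ are the coordinate cuts, and that $\lambda\le\gamma:=2Lk$.

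Suppose that some set has cost at least $\gamma t$, for an integer $t\ge2$. We show that $t\le\gamma^{O(1)}$. By Corollary~\ref{cor:witness}, there are disjoint $X,Y$ of size at most $t$ with $\kappa(X,Y)\ge t/\gamma$.

\emph{Hashing.} Choose $p=2^b$ with $t^{2/3}\le p<2t^{2/3}$. For random linear maps $h,h':\F_2^L\to\F_2^b$, the expected number of pairs in $X\cup Y$ that collide under both is at most $2t^{2/3}$. Fix maps with at most this many such pairs, and delete the colliding variables from $X$ and $Y$. By Lemma~\ref{lem:subadd}, we still have
\[
\kappa(X,Y)\ge t/\gamma-4\gamma t^{2/3}.
\]
From now on the ground set is $Z=X\cup Y$, and the other variables belong to the field.

A parity of $L$ bits has a De Morgan formula with at most $4L^2$ leaves. So by Lemma~\ref{lem:subadd}, every fibre of $h$ or $h'$ has cost at most $\theta:=b\gamma^2$ in $Z$. Let $P_1,\dots,P_p$ be the fibres of $h$ in $Z$, and let $H$ be a uniformly random union of fibres of $h'$. Then $\kappa_Z(H)\le p\theta$ always holds. On the other hand, $H\cap P_i$ is a uniformly random subset of $P_i$. We use this to bound $\E\,\kappa_Z(H)$ from below.

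\emph{Choosing a term.} We have $f\in\mathcal L_1\otimes\dots\otimes\mathcal L_p$, where $\mathcal L_i$ is a space of polynomials in $x_{P_i}$ of dimension at most $W=2^\theta$. Give $g\in\mathcal L_i$ the weight $\kappa_g(X\cap P_i,Y\cap P_i)$, and choose a basis of $\mathcal L_i$ of least total weight. In these bases, $f$ has at most $W^p$ terms. So some term with a nonzero coefficient has factors whose weights $T_1,\dots,T_p$ satisfy
\[
\textstyle\sum_iT_i\ge\kappa(X,Y)-p\theta .
\]
Let $\alpha_i$ be the dual basis functional of its $i$th factor. Then $(\alpha_1\otimes\dots\otimes\alpha_p)(f)\ne0$. By basis exchange, every member of $\mathcal A_i=\{g\in\mathcal L_i:\alpha_i(g)\ne0\}$ has weight at least $T_i$.

\emph{The cost of $H$.} Put $\tau_i=\min_{g\in\mathcal A_i}\kappa_g(P_i\cap H,P_i\setminus H)\ge0$. Apply Lemma~\ref{lem:half} to the random subset $X\cap P_i\cap H$, and then to the independent random subset $(Y\cap P_i)\setminus H$. With probability at least $1/4$ we get $\tau_i\ge T_i/(16\gamma^2)-16\theta$. Hence $\E\,\tau_i\ge T_i/(64\gamma^2)-4\theta$.

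Fix $H$, and view $\mathcal L_i$ as a space of coefficient matrices across $H$. Put $\rho_i=\lceil2^{\tau_i}/W\rceil-1$. For each $i$ with $\rho_i\ge1$, apply the matrices of Lemma~\ref{lem:amitsur} in the $i$th tensor factor. This turns the matrix of $f$ into the Kronecker product of the identities $\mathrm{Id}_{\rho_i}$ with the contraction of $f$ by the corresponding $\alpha_i$. That contraction is nonzero. As $\max(\rho_i,1)\ge2^{\tau_i}/(2W)$, we obtain $\kappa_Z(H)\ge\sum_i(\tau_i-\theta-1)$.

Taking expectations gives $\sum_iT_i=O(\gamma^2p\theta)$. Therefore $t/\gamma=O(\gamma^4t^{2/3}\log t)$, and so $t\le\gamma^{O(1)}$.
\end{proof}

\subsection{Containers}

A partition of $U$ into \emph{blocks} is \emph{$W$-tame} if every union of blocks has cost at most $\log W$ in $U$. Let $E$ be a graph whose edges lie inside blocks. A pair $(X,Y)$ of disjoint sets \emph{activates} a block in $E$ if that block contains an edge of $E$ between $X$ and $Y$.

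\begin{theorem}\label{thm:containers}
Fix a $W$-tame partition of $U$, where $W\ge2$, and a number $h\ge1$. There are a family $\cE$ of graphs with edges inside blocks, and an integer $m\ge2$, such that $m$ and $\log|\cE|$ are at most $\poly(h,\log W,\lambda)$ and the following hold for all disjoint $X,Y\subseteq U$.
\begin{enumerate}[(a),nosep]
\item If $(X,Y)$ activates at least $m$ blocks in some $E\in\cE$, then $\kappa(X,Y)>h$.
\item If $(X,Y)$ activates at most $\Lambda$ blocks in each $E\in\cE$, and $\kappa(X\cap B,Y\cap B)\le T$ for each block $B$, then $\kappa(X,Y)\le\poly(\Lambda,T,h,\log W,\lambda)$.
\end{enumerate}
\end{theorem}

We work over a field $\K$ containing independent indeterminates $a_v,b_v$ for all $v$. An \emph{arc} is an ordered pair of distinct variables in the same block. A \emph{matching} is a set of arcs in distinct blocks.

Let $I$ be a matching, and let $P,Q$ be disjoint unions of blocks not used by $I$. We define a matrix $M(I;P,Q)$ of values of $f$. A row assigns $a_u$ or $b_u$ to each tail $u$ of $I$, and arbitrary values in $\K$ to the variables of $P$. A column does the same for the heads of $I$ and for $Q$. Every other variable $v$ is set to $a_v$. Put
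\[
\psi(I;P,Q)=2^{-|I|}\operatorname{rank}M(I;P,Q)>0 .
\]

\begin{lemma}\label{lem:psi}
Let $I$ and $J$ be matchings on disjoint sets of blocks, and let $R$ be the union of the blocks of $J$. Let $e$ be an arc in a further block $B$, and let $P,Q$ avoid all these blocks. Then
\begin{gather}
\psi(I\cup e;P,Q)\le\min\{\psi(I;P\cup B,Q),\ \psi(I;P,Q\cup B)\},\label{eq:mono}\\
\psi(I\cup J\cup e;P,Q)\ge\psi(I\cup J;P,Q\cup B)+\psi(I\cup e;P\cup R,Q)-\psi(I;P\cup R,Q\cup B).\label{eq:frob}
\end{gather}
In particular, $\psi\le W$.
\end{lemma}
\begin{proof}
Split the columns of $M(I\cup e;P,Q)$ according to the value of the head of $e$. Each of the two halves is a submatrix of $M(I;P\cup B,Q)$. Together with the same argument for rows, this gives~\eqref{eq:mono}. Iterating it down to $I=\emptyset$ gives $\psi\le W$.

For~\eqref{eq:frob}, let $M(I;P\cup R,Q\cup B)$ have rank $\rho$, and factor it as $M_1M_2$ with inner dimension $\rho$. Form $M_1'$ from $M_1$ by restricting the variables of $R$ as $J$ prescribes, and moving the heads of $J$ to the column index. Form $M_2'$ from $M_2$ by restricting the variables of $B$ as $e$ prescribes, and moving the tail of $e$ to the row index. Up to the ordering of indices,
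\[
M(I\cup J\cup e;P,Q)=(M_1'\otimes\mathrm{Id}_2)(\mathrm{Id}_{2^{|J|}}\otimes M_2'),
\]
with inner dimension $2^{|J|+1}\rho$. Moreover, $M(I\cup J;P,Q\cup B)$ is a right multiple of $M_1'$, and $M(I\cup e;P\cup R,Q)$ is a left multiple of $M_2'$. Now apply Sylvester's rank inequality and divide by $2^{|I|+|J|+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:containers}]
Put
\[
t=\lceil h+2\log W\rceil+2,\qquad m_0=4t^2+1,\qquad m=2m_0,\qquad\eta=1/(40m_0).
\]
Let $\Theta(I)$ be the mean of $\ln\psi(I;P,Q)$ over a uniformly random bipartition $(P,Q)$ of the blocks not used by $I$. Call an arc $e$ in such a block \emph{good for $I$} if $\Theta(I)-\Theta(I\cup e)\le\eta$. Let $E_I$ be the undirected graph formed by the good arcs. The family $\cE$ consists of the graphs $E_I$ with $|I|\le2\ln W/\eta$, so it has the claimed size.

\medskip\noindent\emph{Proof of (a).}
After swapping $X$ and $Y$ if necessary, there are $m_0$ arcs from $X$ to $Y$, in distinct blocks, that are good for the same $I$. For such an arc $e$ in block $B$, and a bipartition $(P,Q)$ of the blocks not used by $I\cup e$, define the \emph{loss}
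\[
\ln\frac{\psi(I;P\cup B,Q)}{\psi(I\cup e;P,Q)}+\ln\frac{\psi(I;P,Q\cup B)}{\psi(I\cup e;P,Q)} .
\]
Both terms are nonnegative by~\eqref{eq:mono}, and the mean loss is at most $2\eta$.

Order the $m_0$ arcs at random, and bipartition the remaining blocks not used by $I$ at random. Let $c_j$ be the loss of the $j$th arc when the blocks of earlier arcs go to the left and those of later arcs go to the right. Then $c_j$ is distributed as the loss of a random arc under a random bipartition, conditioned on exactly $j-1$ of the other $4t^2$ arcs being on the left. For $0\le i<t$ we have
\[
2^{-4t^2}\binom{4t^2}{2t^2+i}\ge\frac1{m_0}\Bigl(1-\frac{i^2}{2t^2}\Bigr)\ge\frac1{2m_0}.
\]
So the $t$ losses $c_j$ with $2t^2<j\le2t^2+t$ have expected sum at most $4m_0\eta=1/10$. Fix an outcome in which their sum is at most $1/10$. Renumber these arcs as $J=\{e_1,\dots,e_t\}$, with blocks $B_1,\dots,B_t$ and losses $c_1,\dots,c_t$. Let $(P,Q)$ be the resulting bipartition of the blocks not used by $I\cup J$. Put
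\[
\psi_j=\psi(I;P\cup B_{\le j},Q\cup B_{>j}),\qquad\sigma_j=\psi(I\cup e_j;P\cup B_{<j},Q\cup B_{>j}).
\]
Then $e^{-c_j}\max(\psi_{j-1},\psi_j)\le\sigma_j\le\min(\psi_{j-1},\psi_j)$. Hence $\psi_j\le e^{1/10}\psi_t$ and $\psi_j-\sigma_j\le c_j\psi_j$. Adding the arcs one at a time by~\eqref{eq:frob} gives
\begin{equation}\label{eq:lower}
\psi(I\cup J;P,Q)\ \ge\ \sum_{j=1}^t\sigma_j-\sum_{j=1}^{t-1}\psi_j\ =\ \psi_t-\sum_{j=1}^t(\psi_j-\sigma_j)\ \ge\ \psi_t/2 .
\end{equation}

For an upper bound, let $R=B_{\le t}$, and set the variables outside $U$ to their values $a_v$. Since $R$ has cost at most $\log W$, a maximal nonsingular submatrix of the evaluation matrix gives an expansion
\[
f=\sum_{i,j\le W}\mu_{ij}\,f(x_R,y_i)\,f(z_j,x_{U\setminus R}),
\]
with scalars $\mu_{ij}$ and points $y_i,z_j$. This writes $M(I\cup J;P,Q)$ as a sum of at most $W^2$ Kronecker products. In each of them, the first factor has rank at most $\rk(X,Y)$, because the arcs of $J$ go from $X$ to $Y$. The second factor is a submatrix of $M(I;P\cup R,Q)$. So $2^t\,\psi(I\cup J;P,Q)\le W^2\rk(X,Y)\,\psi_t$. By~\eqref{eq:lower}, $\kappa(X,Y)\ge t-1-2\log W>h$.

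\medskip\noindent\emph{Proof of (b).}
Put $T_1=T+\log W$. By Lemma~\ref{lem:subadd}, $\kappa(X\cap B,Y)$ and $\kappa(X,Y\cap B)$ are at most $T_1$ for each block $B$. So a subset of $X$ that is free against $Y$ has at most $T_1$ elements in each block. Lemma~\ref{lem:free} therefore gives a free set $Z\subseteq X$, with at most one element in each block, of size at least $\kappa(X,Y)/(\lambda T_1)$.

Apply Lemma~\ref{lem:free} again, now to the vector of the $2^{|Z|}$ independent polynomials in $x_Y$. We get $Z'\subseteq Y$ with $|Z'|\ge|Z|/\lambda$ such that the $2^{|Z|}\times2^{|Z'|}$ matrix of values of $f$ has independent columns. Every $Z''\subseteq Z'$ satisfies $|Z''|\le\kappa(Z,Z'')$. So $Z'$ has at most $T_1$ elements in each block, and at most $\log W$ elements in all the blocks that miss $Z$. Hence there is a matching $I_0$ from $Z$ to $Z'$ with
\begin{equation}\label{eq:matching}
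|I_0|\ge\frac1{T_1}\Bigl(\frac{\kappa(X,Y)}{\lambda^2T_1}-\log W\Bigr).
\end{equation}

Let $I\subseteq I_0$, and let $(P,Q)$ be any bipartition of the blocks not used by $I$. The independence of the columns shows that $\psi(I;P\cup Q,\emptyset)=1$. Since $Q$ has cost at most $\log W$, there are at most $W$ assignments to $Q$ whose restrictions of $f$ span all the others. The rows of $M(I;P\cup Q,\emptyset)$ that use any one assignment form a submatrix of $M(I;P,Q)$. It follows that $\psi(I;P,Q)\ge1/W$, and so $\Theta(I)\ge-\ln W$.

Start from $I=\emptyset$, where $\Theta\le\ln W$. While some arc of $I_0\setminus I$ is not good for $I$, add it to $I$. Each step lowers $\Theta$ by more than $\eta$, so the process stops with $|I|\le2\ln W/\eta$. Then $E_I\in\cE$, and every arc of $I_0\setminus I$ activates its block in $E_I$. Thus $|I_0|\le\Lambda+2\ln W/\eta$, and~\eqref{eq:matching} gives the claim.
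\end{proof}

\section{Algorithm for order finding}

We now prove Theorem~\ref{thm:alg}. We may assume that $f\ne0$ and that $N$ is large. Put
\[
k=\max(1,\lceil\log w\rceil),\qquad s=\lfloor n^{\delta/4}\rfloor+1,\qquad r=\lceil4/\delta\rceil,
\]
so that $s^r>n$. Call a quantity \emph{small} if it is at most $(\log N)^{O_\delta(1)}$. Call a partition \emph{tame} if it is $W$-tame with $\log W$ small. The recursion has depth at most $r$, so bounds on small quantities are composed only a constant number of times.

We also put $q=s\lceil\log N\rceil^{c}$ and $D=q^4$. None of the small bounds below depends on $q$. So we can choose the constant $c$ last, to make $q/s$ exceed all of them. ``With high probability'' means with failure probability at most $N^{-10}$. A run of the algorithm depends on at most $N^5$ such events.

Fix $V\subseteq[n]$ with $|V|\ge2$. The main task is to find a balanced cut of small cost in $V$.

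\subsection{The relaxation}

Introduce Boolean variables $z_v$ for $v\in V$, and compute modulo $z_v^2=z_v$. A \emph{conjunction} is a product $\chi=\prod_{u\in X}z_u\prod_{v\in Y}(1-z_v)$ with $X,Y$ disjoint. It \emph{cuts} the edges between $X$ and $Y$, and it is \emph{forbidden} if $\kappa(X,Y)>k$. Every nonzero multiple of a forbidden conjunction by a conjunction is forbidden.

We can list the forbidden conjunctions of degree at most $D$ in time $N^{O(D)}$. To test one, fix the variables outside $X\cup Y$ at random. Then check whether a $(2^k+1)\times(2^k+1)$ matrix of values of $f$, at random assignments to $X$ and to $Y$, is nonsingular. The Schwartz--Zippel lemma and repetition make the error negligible.

We compute a linear functional $\pE$ on polynomials of degree at most $D$ such that:
\begin{enumerate}[(i),nosep]
\item $\pE[1]=1$, and $\pE[\chi g^2]\ge0$ for all conjunctions $\chi$ and polynomials $g$ with $\deg\chi+2\deg g\le D$;
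\item $\pE[\chi]=0$ for all forbidden $\chi$ of degree at most $D$;
\item $\sum_{v\in V}\pE[(z_u-z_v)^2]\ge\lfloor|V|/2\rfloor$ for all $u\in V$.
\end{enumerate}
This is a semidefinite program of size $N^{O(D)}$. It is feasible: restrict an optimal order to $V$, and evaluate at its middle prefix. We treat the solution as exact until Remark~\ref{rem:precision}.

For a conjunction $\chi$ with $\pE[\chi]>0$, put $\pE[g\mid\chi]=\pE[g\chi]/\pE[\chi]$. We only condition on conjunctions of degree at most $rq$. On any $q$ variables, $\pE[\,\cdot\mid\chi]$ is then a true probability distribution on assignments that are not forbidden. In particular,
\[
\dist_\chi(u,v)=\pE[(z_u-z_v)^2\mid\chi]
\]
is a pseudometric.

\begin{lemma}\label{lem:far1}
Let $1/\epsilon$ be small. If $\dist_\chi(u,v)\ge\epsilon$ for all $u\in X$ and $v\in Y$, then $\kappa(X,Y)$ is small.
\end{lemma}
\begin{proof}
Put $L=\lceil3\log N/\epsilon\rceil$, and take a small integer $t>\lambda(2Lk)^{c_0}$. If $\kappa(X,Y)\ge\lambda t$, take $X',Y'$ from Corollary~\ref{cor:witness}. Sample $L$ cuts of $X'\cup Y'$ from the local distribution. Each has cost at most $k$ in $X'\cup Y'$. With positive probability, each pair in $X'\times Y'$ is separated by one of them. Then $X'$ is a union of atoms, contradicting Theorem~\ref{thm:boolean}.
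\end{proof}

We need to speak of the probability that some edge of a graph is cut. This event can have high degree, so we use the following substitute.

\begin{definition}
Let $1\le i\le2r$. An \emph{$i$-selector} for a graph $E$ is a nonnegative combination $\beta$ of conjunctions of degree at most $iq$, each cutting a designated edge of $E$, such that $\pE[\chi\beta]\le\pE[\chi]$ for all conjunctions $\chi$ of degree at most $D-iq^3$. Let $p_i(E\mid\chi)$ be the supremum of $\pE[\beta\mid\chi]$ over these $\beta$.
\end{definition}

Deleting terms from a selector leaves a selector. For every edge $uv$ of $E$, the polynomial $z_u(1-z_v)+(1-z_u)z_v$ is a selector. Hence $\dist_\chi(u,v)\le p_i(E\mid\chi)\le1$.

\begin{lemma}\label{lem:selectors}
Let $2\le i\le2r$.
\begin{enumerate}[(a),nosep]
\item Let $\alpha$ be the conjunction at a leaf of a decision tree of depth at most $q$, sampled with probability $\pE[\alpha\mid\chi]$. Then $\E_\alpha\,p_{i-1}(E\mid\chi\alpha)\le p_i(E\mid\chi)$.
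\item Let $m\ge2$ be small, and let $\beta_j$ be an $(i-1)$-selector for $E_j$. Suppose that every conjunction that cuts edges of $m$ different graphs $E_j$ is forbidden. Then $m^{-2}\sum_j\beta_j$ is an $i$-selector for $\bigcup_jE_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The leaves satisfy $\sum_\alpha\alpha=1$. So if each $\beta_\alpha$ is an $(i-1)$-selector, then $\sum_\alpha\alpha\beta_\alpha$ is an $i$-selector. Its value given $\chi$ is $\E_\alpha\,\pE[\beta_\alpha\mid\chi\alpha]$.

(b) Put $Z=\sum_j\beta_j$ and $\mu=m^2$, and let $\deg\chi\le D-iq^3$. All products below have degree at most $D-(i-1)q^3$, because $mi\le q^2$. Expand $\pE[\chi Z^m]$ as a sum over $m$-tuples of indices. Every term is nonnegative, and the terms with distinct indices vanish by (ii). Therefore
\[
\pE[\chi Z^m]\le\binom m2\sum_j\pE[\chi Z^{m-2}\beta_j^2]\le\mu\,\pE[\chi Z^{m-1}].
\]
The last step applies the selector property of $\beta_j$ to the conjunctions in $\chi Z^{m-2}\beta_j$. Next, we have the identity
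\[
(Z^{m-1}-\mu^{m-1})(Z-\mu)=(Z-\mu)^2\sum_{j=0}^{m-2}\mu^{m-2-j}Z^j .
\]
By (i), $\chi$ times the right side has a nonnegative value under $\pE$. Hence
\[
\mu^{m-1}\,\pE[\chi(Z-\mu)]\le\pE[\chi Z^{m-1}(Z-\mu)]\le0.\qedhere
\]
\end{proof}

\subsection{Layers}

\begin{definition}
A \emph{layer of depth $\ell$} is a tame partition of a set $U\subseteq V$ into blocks of size at most $n/s^\ell$, with a conjunction $\chi_B$ for each block $B$. Distances and balls inside $B$ refer to $\dist_{\chi_B}$. The layer is \emph{$i$-light} if, for a family $\cE$ given by Theorem~\ref{thm:containers} with small $h$ and $\log W$, there is a small $\Lambda$ such that
\[
\sum_Bp_i(E[B]\mid\chi_B)\le\Lambda\qquad\text{for all }E\in\cE .
\]
Here $E[B]$ is the part of $E$ inside $B$.
\end{definition}

The family $\cE$ and the selectors occur only in the analysis. The algorithm never computes them.

\begin{lemma}[Far sets]\label{lem:far2}
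Consider an $i$-light layer, and let $1/\epsilon$ be small. Let $X,Y\subseteq U$ be such that $X\cap B$ and $Y\cap B$ are at distance at least $\epsilon$ in every block $B$. Then $\kappa(X,Y)$ is small.
\end{lemma}
\begin{proof}
Each $\kappa(X\cap B,Y\cap B)$ is small by Lemma~\ref{lem:far1}. A block activated in $E$ has $p_i(E[B]\mid\chi_B)\ge\epsilon$, so at most $\Lambda/\epsilon$ blocks are activated. Apply Theorem~\ref{thm:containers}(b).
\end{proof}

Call $v\in B$ \emph{$\epsilon$-undecided} if $\epsilon\le\pE[z_v\mid\chi_B]\le1-\epsilon$.

\begin{lemma}[Conditioning]\label{lem:condition}
Consider an $i$-light layer of depth $\ell$ with $i\ge2$, and let $1/\epsilon\ge2$ be small. One can randomly extend each $\chi_B$ by at most $q$ literals so that every distance keeps its value in expectation, and the following hold with high probability. The new layer is $(i-1)$-light. In it, every ball of radius $\epsilon/4$ around an $\epsilon$-undecided variable has at most $n/s^{\ell+1}$ elements.
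\end{lemma}
\begin{proof}
Treat the blocks independently. While some undecided $v\in B$ has too large a ball, sample $z_v$ from its current distribution and condition on the outcome. Stop after at most $q$ steps. This preserves distances in expectation.

For such a $v$ we have $\Var z_v\ge\epsilon/2$. Every $u$ in its ball satisfies
\[
\Cov(z_u,z_v)\ge\Var z_v-\dist(u,v)\ge\tfrac12\Var z_v .
\]
So conditioning on $z_v$ lowers $\Var z_u$ in expectation by $\Cov(z_u,z_v)^2/\Var z_v\ge\epsilon/8$. No variance increases in expectation, and the total variance in $B$ is at most $n/(4s^\ell)$. Thus, from any state, the expected number of further steps is at most $2s/\epsilon$. Each run of $\lceil4s/\epsilon\rceil$ steps therefore ends the process with probability at least $1/2$. With high probability it ends before $q$ steps.

For each $E\in\cE$, the new values $p_{i-1}(E[B]\mid\chi_B)$ are independent and lie in $[0,1]$. By Lemma~\ref{lem:selectors}(a), their expected sum is at most $\Lambda$. By the Chernoff bound and a union bound, with high probability all these sums are at most $6\Lambda+\log|\cE|+10\log N$.
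\end{proof}

The next lemma is what allows us to treat distant clusters independently.

\begin{lemma}[Sub-blocks]\label{lem:sublayer}
Consider an $i$-light layer of depth $\ell$ with $i\ge2$, and let $1/\epsilon$ be small. In each block $B$, take subsets $B'$ of size at most $n/s^{\ell+1}$ that are pairwise at distance at least $\epsilon$, and put $\chi_{B'}=\chi_B$. These sub-blocks form an $(i-1)$-light layer of depth $\ell+1$.
\end{lemma}
\begin{proof}
The new partition is tame by Lemma~\ref{lem:far2}. Let $\cE$ and $\Lambda$ belong to the old layer, and put $\Lambda'=6\Lambda+\log|\cE|+3$. Let $h\ge k$ be a small number that is at least the bound of Theorem~\ref{thm:containers}(b) for the old layer, with the parameters $\Lambda'$ and $T=\lambda$. Apply Theorem~\ref{thm:containers} to the sub-blocks with this $h$, to get $\cE'$ and $m$.

Fix $E'\in\cE'$, and an $(i-1)$-selector $\beta_{B'}$ for each $E'[B']$. Since $h\ge k$, Theorem~\ref{thm:containers}(a) and Lemma~\ref{lem:selectors}(b) show that
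\[
\beta_B=m^{-2}\sum_{B'\subseteq B}\beta_{B'}
\]
is an $i$-selector for each old block $B$. It suffices to show that $\sum_B\pE[\beta_B\mid\chi_B]<8m$, since the new layer is then light with the bound $8m^3$.

Suppose not. Independently for each $B$, choose at most one term of $\beta_B$, taking each term with probability equal to its value under $\pE[\,\cdot\mid\chi_B]$. These probabilities sum to at most $1$. For each chosen term, put one end of its designated edge in $X$ and the other in $Y$. By Chebyshev's inequality, with probability at least $1/2$ we choose at least $m$ edges. They belong to $E'$ and lie in distinct sub-blocks, so in this case $\kappa(X,Y)>h$.

On the other hand, fix $E\in\cE$. The terms of $\beta_B$ whose designated edges lie in $E$ form an $i$-selector for $E[B]$. So $B$ is activated in $E$ with probability at most $p_i(E[B]\mid\chi_B)$, independently of the other blocks. With probability at least $7/8$, every $E\in\cE$ therefore has at most $\Lambda'$ activated blocks. Each old block contains at most one element of $X$ and one of $Y$, so in this case $\kappa(X,Y)\le h$. The two events intersect, which is a contradiction.
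\end{proof}

\subsection{Rounding}

The procedure $\textsc{Refine}$ takes a layer of depth $\ell<r$ and a number $\epsilon\le1/10$. Put $\epsilon'=\epsilon/(c_1\log N)$, for a large absolute constant $c_1$. The procedure performs $\lceil20\log N/\epsilon\rceil$ independent \emph{rounds}, each starting from the input layer. A round has three steps.
\begin{enumerate}
\item Condition the layer as in Lemma~\ref{lem:condition}, with the parameter $\epsilon/8$. For the rest of the round, distances and ``undecided'' refer to the conditioned layer and to this parameter.
\item If $\ell<r-1$, repeat the following $\lceil10\log N\rceil$ times.
\begin{enumerate}[(a),nosep]
\item By Fact~\ref{fact:padded}, partition each block into clusters of diameter at most $\epsilon/32$, so that each ball of radius $3\epsilon'$ lies in one cluster with probability at least $1/2$.
\item For each cluster that contains an undecided variable, form a sub-block. It consists of the variables whose ball of radius $\epsilon'$ lies in the cluster.
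\item Call $\textsc{Refine}$ on the layer of all these sub-blocks, with the parameter $\epsilon'$.
\item \emph{Keep} each returned part that contains a variable whose ball of radius $2\epsilon'$ lies in its sub-block. Record the partition of $U$ into the kept parts and one remaining part.
\end{enumerate}
\item Let $R$ be the set of variables that lie in no part kept during this round. Put $R_1=\{v\in R:\pE[z_v\mid\chi_B]>1/2\}$, where $B$ is the block of $v$. Record the partition $\{R_1,U\setminus R_1\}$.
\end{enumerate}
The output is the common refinement of the blocks and all recorded partitions.

\begin{lemma}\label{lem:refine}
Suppose that the input layer is $(2r-2\ell)$-light and that $1/\epsilon$ is small. Unless one of the high probability events fails, $\textsc{Refine}$ returns a tame partition of $U$ whose parts lie inside blocks and have diameter less than $\epsilon$.
\end{lemma}
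\begin{proof}
We use downward induction on $\ell$. After step~1, the layer is $(2r-2\ell-1)$-light. If $\ell=r-1$, no variable is undecided, because $n/s^r<1$. Otherwise, every sub-block lies within distance $\epsilon/32$ of an undecided variable, so it has size at most $n/s^{\ell+1}$. Different sub-blocks of a block are more than $\epsilon'$ apart. So Lemma~\ref{lem:sublayer} shows that the induction hypothesis applies in step~2(c).

If the ball of radius $3\epsilon'$ around an undecided variable lies in one cluster, then the part containing that variable is kept. So with high probability $R$ contains no undecided variable.

\emph{Tameness.} In one repetition of step~2, let $U'$ be the union of the sub-blocks, and let $S$ be a union of kept parts. The returned parts have diameter less than $\epsilon'$. So within each block, $S$ is at distance at least $\epsilon'$ from $U\setminus U'$. By Lemma~\ref{lem:subadd},
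\[
\kappa_U(S)\le\kappa_{U'}(S)+\kappa(S,U\setminus U').
\]
The first term is small by induction, and the second by Lemma~\ref{lem:far2}. Thus the partitions recorded in step~2 are tame, and $\kappa_U(R)$ is small by Lemma~\ref{lem:subadd}.

Within each block, $R_1$ and $R\setminus R_1$ are at distance at least $1/2$. So $\kappa_U(R_1)\le\kappa(R_1,R\setminus R_1)+\kappa_U(R)$ is small as well.

The output is therefore the common refinement of a small number of tame partitions. Each of them is the set of atoms of at most $\log N$ unions of its parts. By Theorem~\ref{thm:boolean}, the output is tame.

\emph{Diameter.} Let $u,v$ lie in the same output part. In each round, they either share a kept part, or lie in $R$ on the same side of $R_1$. In both cases their conditioned distance is less than $\epsilon/2$. But if their original distance is at least $\epsilon$, then in each round the conditioned distance is at least $\epsilon/2$ with probability at least $\epsilon/2$. With high probability this happens in some round.
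\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The single block $V$, with the empty conjunction, is a $2r$-light layer of depth $0$, because $p_i\le1$. Run $\textsc{Refine}$ on it with $\epsilon=1/10$. For an output part $P$ and $u\in P$, constraint (iii) gives $\lfloor|V|/2\rfloor\le|V|-0.9|P|$. Hence $|P|\le3|V|/4$. We can therefore group the parts into two sets $V_1,V_2$, each of size at most $3|V|/4$. By tameness, $\kappa(V_1,V_2)$ is small.

Start with $V=[n]$. Order $V_1$ and $V_2$ recursively, solving a new relaxation for each, and concatenate the two orders. By Lemma~\ref{lem:subadd}, the cost in $V$ of any prefix is at most $\kappa(V_1,V_2)$ plus the cost of a prefix in $V_1$ or in $V_2$. This recursion has depth $O(\log n)$, so all prefixes of the final order have small cost. By Nisan's theorem, its width is $2^{(\log N)^{O_\delta(1)}}$.

We solve at most $n$ relaxations, and each leads to a small number of calls of $\textsc{Refine}$. The running time is $N^{O(D)}$, and $D=q^4\le n^\delta(\log N)^{O_\delta(1)}$.
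\end{proof}

\begin{remark}[Numerical precision]\label{rem:precision}
Put $\xi=N^{-(2r+2)D}$. In time $N^{O(D)}$, the ellipsoid method finds a rational $\pE$ that satisfies $\pE[1]=1$, (ii), (iii) and $\pE[\chi]\ge0$ exactly, and also satisfies $\pE[\chi g^2]\ge-\xi\|g\|_1^2$. Here $\|g\|_1$ is the $\ell_1$-norm of the coefficients. The local distributions are thus exact, and squares are used only in Lemma~\ref{lem:selectors}(b).

In the definition of an $i$-selector, require in addition that the coefficients sum to at most $N^{iq}$, and allow an additive error of $\xi N^{iD}$. Both parts of Lemma~\ref{lem:selectors} preserve this definition, since they multiply the errors by at most $N^{O(miq)}\le N^D$. With high probability, every conjunction that we condition on satisfies $\pE[\chi_B]\ge N^{-D}$. We then have $p_i\le2$ in place of $p_i\le1$. Halving the variables in the Chernoff bounds, and the sampling probabilities in Lemma~\ref{lem:sublayer}, changes only constants.
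\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The first statement is Theorem~\ref{thm:np}. For the second, note that $n,d\le w$ in $\Gap(g)$. Run the algorithm of Theorem~\ref{thm:alg} with a time limit. Use random evaluation matrices to test whether the order it outputs meets the quasi-polynomial bound. For large $w$ that bound is below $g(w)$, so this decides $\Gap(g)$. As $\delta$ is arbitrary, the problem lies in $\mathsf{BPTIME}(2^{w^\delta})$ for every $\delta>0$. This property passes to every problem that reduces to it in polynomial time.
\end{proof}

\subsection*{Open questions}

Two quantitative questions remain.
\begin{itemize}
\item Under randomized ETH, Theorem~\ref{thm:reduction} shows that width $2^{(\log N)^C}$ requires time $2^{N^{\Omega(1/C)}}$. Our algorithm raises its exponent $C$ by a constant factor at each level of the recursion. Can Theorem~\ref{thm:alg} be achieved with $C=O(1/\delta)$?
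\item What can be done in polynomial time? Theorem~\ref{thm:large}(b) leaves open whether width $2^{N^{o(1)}}$ is achievable.
\end{itemize}

\end{document}
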